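\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Landau's theorem for permutation characters]{Landau's theorem for
permutation characters and primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite transitive permutation group, and let $k$ be the number of
distinct irreducible constituents of its permutation character. If $G$ is
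regular, then by Landau's theorem the rank of $G$ is bounded in terms of $k$.
In this paper we decide whether the same is true for other actions. We prove
that it is true for all primitive groups: the rank is at most
$\exp(Ck^4\log k)$ for an absolute constant $C$, and the primitive groups of
large degree with a given $k$ can be described. For transitive groups it fails
at the first possible value of $k$: for every odd prime $\ell$ there is a
solvable group with permutation character $1+\chi+\ell\psi$. We also show that
a subgroup of a simple group of Lie type over a large field contains a Sylow
subgroup for the defining characteristic as soon as its permutation character
has few distinct constituents.
\end{abstract}

\subjclass[2020]{Primary 20B15; secondary 20C15, 20C33}
\keywords{permutation characters, rank, primitive groups, Landau's theorem}
\maketitle

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set $\Omega$ with
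$|\Omega|>1$, and let $H$ be a point stabilizer. Write the permutation
character as
\[
1_H^G=m_1\chi_1+\dots+m_k\chi_k,
\]
where the $\chi_i$ are distinct irreducible characters and all $m_i\geq1$. The
\emph{rank} $\rk(G)$ is the number of orbits of $H$ on $\Omega$, and it equals
$m_1^2+\dots+m_k^2$. We put $\kappa(G)=k$. Thus $\rk(G)$ is the dimension of
the centralizer algebra $\mathrm{End}_G(\C\Omega)$, and $\kappa(G)$ is the
dimension of its centre. Clearly $\kappa(G)\leq\rk(G)$. We are concerned with
the opposite direction:
\begin{center}
\emph{is $\rk(G)$ bounded by a function of $\kappa(G)$?}
\end{center}
Equivalently, can a permutation character with few distinct constituents have
large multiplicities? If $H=1$, then $\rk(G)=|G|$ and $\kappa(G)$ is the number
of conjugacy classes of $G$, so the answer is yes by Landau's theorem
\cite{Lan}. The answer is also yes if $\kappa(G)=2$. Indeed, evaluating
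$1+m\chi$ at an element without fixed points shows that $1/m$ is an algebraic
integer. We have not found the general question treated in the literature. We
answer it here, both for primitive and for transitive groups.

\begin{table}[h]
\centering
\caption{The actions of $T$ on $\Delta$}\label{tab}
\begin{tabular}{l|l|l|r}
\hline
$T$ & $\Delta$ & conditions & Ref\\ \hline
$A_m$ & subsets of size $j$ & $j<6k$ & \ref{alt}\\
Lie type & cosets of a parabolic subgroup & untwisted rank $\leq160k$ &
\ref{bounded}\\
classical & objects of type (a) & $j<40k$ & \ref{subspace}\\
classical & objects of type (b)--(e) & $j<40k$, $q\leq Ck\log k$ &
\ref{field}\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $G$ is a
primitive permutation group on $\Omega$ and $k=\kappa(G)$, then
\[
\rk(G)\leq\exp(Ck^4\log k).
\]
Moreover, one of the following holds.

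$(i)$ $G$ is of affine type and $\rk(G)=k$.

$(ii)$ $|\Omega|\leq\exp(Ck^4\log k)$.

$(iii)$ The socle of $G$ is $T^t$ with $1\leq t<k$, it acts coordinatewise on
$\Omega=\Delta^t$, and $(T,\Delta)$ appears in Table \ref{tab}.
\end{theorem}

\begin{theorem}\label{counter}
For every odd prime $\ell$ there is a solvable transitive permutation group
whose permutation character is $1+\chi+\ell\psi$, where $\chi$ and $\psi$ are
distinct non-trivial irreducible characters. In particular, transitive groups
with $\kappa(G)=3$ have unbounded rank.
\end{theorem}

\begin{rem}
The bound in Theorem \ref{main} is probably far from best possible, and we do
not determine the true order of growth. It cannot be replaced by a polynomial.
To see this, let $n\geq5$ be prime and let $H$ be the normalizer of a Singer
cycle in $G=SL_n(2)$, which is a maximal subgroup \cite{Kan}. Then
$\kappa(G)\leq|\Irr(G)|\leq4^n$, while
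$\rk(G)\geq|G|/|H|^2\geq2^{n^2-2n-2}/n^2$.
\end{rem}

The question has an arithmetic form. The Dedekind zeta function of a number
field is the Artin $L$-function of a permutation character, and the action is
primitive when there are no intermediate fields. Since solvable groups are
Galois groups over $\mathbb{Q}$ by Shafarevich's theorem, we obtain the
following.

\begin{cor}
Let $K/F$ be an extension of number fields of degree greater than $1$, and let
$\zeta_K(s)=\prod_{i=1}^kL(s,\chi_i)^{m_i}$ be the factorization given by the
distinct irreducible constituents of its permutation character. If $K/F$ has
no proper intermediate field, then all $m_i\leq\exp(Ck^4\log k)$. Without this
assumption the $m_i$ are unbounded, even for $F=\mathbb{Q}$ and $k=3$.
\end{cor}

For regular actions, Landau's theorem was made nearly logarithmic by Pyber
\cite{Pyb}. Primitive groups of bounded rank have been studied for a long time;
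see Cameron's survey \cite{Cam}. Bannai \cite{Ban} treated the alternating and
symmetric groups, and Seitz \cite{Sei} showed that for a group of Lie type of
fixed rank over a large field, the actions of small rank are essentially the
parabolic ones. Liebeck, Macpherson and Tent \cite{LMT} described the primitive
groups of bounded orbital diameter. The results on bounded rank cannot be
applied here, because a bound on the rank is what has to be proved. Theorem
\ref{counter} realizes $\C\oplus\C\oplus M_\ell(\C)$ as a centralizer algebra.
The corresponding recognition problem for abstract table algebras is studied in
\cite{HMX}.

The main step towards Theorem \ref{main} is a version of Seitz's theorem in
which multiplicities are ignored and the number of constituents may grow with
the field. In it, $W$ is the Weyl group of the $BN$-pair of $T$ and
$d=|\Inndiag(T):T|$.

\begin{theorem}\label{lie}
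There is an absolute constant $q_0$ with the following property. Let $T$ be a
simple group of Lie type over $\F_q$, where $q\geq q_0$ is a power of the prime
$p$, and let $H\leq T$. If $1_H^T$ has at most $q^{1/4}/(d|W|)$ distinct
irreducible constituents, then $H$ contains a Sylow $p$-subgroup of $T$.
\end{theorem}

The plan of the proof is as follows. The O'Nan--Scott theorem reduces Theorem
\ref{main} to almost simple groups, and for these we have two ways of producing
distinct constituents. The first counts the eigenvalues of a class sum. It
bounds the degree of the action, and so disposes of the alternating groups and
forces a classical group of large dimension to act on small subspaces. The
second compares $1_H^T$ with characters induced from linear characters of a
parabolic subgroup $P$. It shows that $H\cap P$ almost covers the torus
quotient of $P$, for every choice of $P$. Applying this in the residues of rank
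one gives Theorem \ref{lie}, and a single well chosen $P$ bounds the field in
the remaining subspace actions. Theorem \ref{main} depends on the
classification of finite simple groups. The proof of Theorem \ref{counter} is
elementary.

Throughout, the constants implied by $O(\cdot)$ are absolute. The types
(a)--(e) in Table \ref{tab} are defined in Section \ref{classical}, and the
column `Ref' points to the proposition in which a row arises.

\section{Preliminaries}

We use the following form of the O'Nan--Scott theorem; see \cite{LPS}, and
\cite{Kov} for the last assertion.

\begin{lem}\label{ons}
Let $G$ be primitive on $\Omega$ with socle $N$, and let $\omega\in\Omega$.
Then one of the following holds, where $T$ is a non-abelian simple group.

$(1)$ $N$ is abelian and regular.

$(2)$ $N=T^t$ with $t\geq2$. Either $N_\omega=1$, or the simple factors are
partitioned into sets of equal size $s\geq2$ and $N_\omega$ is the direct
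product of full diagonal subgroups of the corresponding subproducts.

$(3)$ $N=T^t$ with $t\geq1$ acts coordinatewise on $\Omega=\Delta^t$, and $G$
permutes the coordinates transitively. The stabilizer in $G$ of the first
coordinate induces on $\Delta$ a primitive almost simple group with socle $T$.
\end{lem}

Let $T$ be a simple group of Lie type over $\F_q$, with $q=p^f$, and let $e$ be
its untwisted rank. For the Suzuki and Ree groups, $q$ is the odd power of $p$
occurring in the notation ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$. We count
the Tits group among the sporadic groups. We have
\begin{equation}\label{sizes}
d\leq\max\{e+1,4\},\qquad|\Out(T)|\leq6df,\qquad|T|\leq q^{4e^2}.
\end{equation}
Let $B=US$ be a Borel subgroup, with $U$ a Sylow $p$-subgroup and $S$ a
maximally split torus. For each node $\alpha$ of the diagram of the $BN$-pair,
let $P_\alpha>B$ be the corresponding minimal parabolic subgroup and put
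$Q_\alpha=O_p(P_\alpha)$. By a \emph{rank one group over $\F_q$} we mean a
group $L$ with $L_0\leq L\leq\Inndiag(L_0)$, where $L_0$ is $PSL_2(q)$,
$PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$. We regard $L$ as a doubly transitive
group on the set of Borel subgroups of $L_0$.

The next lemma collects standard facts; see \cite[Chapter 2 and \S3.1]{GLS},
and \cite{How} for the derived subgroup of $U$.

\begin{lem}\label{facts}
Suppose that $q\geq5$.

$(i)$ On the set of Borel subgroups that it contains, $P_\alpha$ induces a rank
one group over a field of order at least $q$. The kernel of $U$ in this action
is $Q_\alpha$.

$(ii)$ $U/U'=\bigoplus_\alpha V_\alpha$, and the projection onto $V_\alpha$ has
kernel $Q_\alpha U'/U'$. Each $V_\alpha$ is the additive group of a field
$F_\alpha$ of order at least $q$, on which $S$ acts by scalar multiplication.
The image of $S$ in $\prod_\alpha F_\alpha^*$ has index at most $d$.

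$(iii)$ If $U\leq H<T$, then $O_p(H)\neq1$. If $R$ is a $p$-subgroup of $T$
with $R=O_p(N_T(R))$, then $N_T(R)$ is parabolic.
\end{lem}

Here $(iii)$ is a consequence of Tits's lemma and the Borel--Tits theorem. The
following estimate is a weak form of one in \cite{Pyb}.

\begin{lem}\label{autorbits}
Let $T$ be a non-abelian simple group, and suppose that $\Aut(T)$ has at most
$k$ orbits on $\Irr(T)$. Then $\log|T|=O(k\log k)$.
\end{lem}

\begin{proof}
By Brauer's permutation lemma, $\Aut(T)$ has at most $k$ orbits on the
conjugacy classes of $T$. If $T=A_m$ with $m\geq7$, then products of disjoint
$3$-cycles give more than $m/3$ orbits, so $m<3k$. Let $T$ be of Lie type. By
Steinberg's count of the semisimple classes in the simply connected group, $T$
has at least $q^{e/2}/d$ classes. Hence $q^{e/2}\leq6d^2fk$ by \eqref{sizes}.
This gives $e\log q=O(\log k)$, and so $\log|T|=O((\log k)^2)$. Only finitely
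many groups remain.
\end{proof}

\section{Two lower bounds for the number of constituents}

The first bound adapts the familiar fact that the diameter of a connected graph
is smaller than the number of its distinct eigenvalues.

\begin{lem}\label{growth}
Let $N\unlhd G$, where $G$ acts on $\Omega$ and $N$ is transitive. Suppose that
the irreducible constituents of the permutation character of $N$ lie in at most
$k$ orbits of $G$ on $\Irr(N)$. Let $X$ be a $G$-invariant generating subset of
$N$ containing $1$. Then $|\Omega|\leq|X|^{k-1}$.
\end{lem}

\begin{proof}
Put $z=\sum_{x\in X}x\in\C N$. This element is central in $\C G$. So it acts as
a scalar on each irreducible $\C N$-module, and the scalars for $G$-conjugate
modules are equal. Hence the minimal polynomial of $z$ on $\C\Omega$ has degree
at most $k$.

Fix $\omega\in\Omega$. The support of $z^i\omega$ is $X^i\omega$, and these
sets increase with $i$. As $z^k\omega$ is a linear combination of the
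$z^i\omega$ with $i<k$, we have $X^k\omega=X^{k-1}\omega$. Thus
$X^{k-1}\omega$ is invariant under $N$, and so it is all of $\Omega$.
\end{proof}

The second bound uses the index of the image of $H\cap P$ in a torus quotient
of $P$. This is a finite analogue of the rank of an orbit of a Borel subgroup
on a homogeneous variety, as in \cite{Kno}.

\begin{lem}\label{series}
Let $T$ be a simple group of Lie type in characteristic $p$, let $P$ be a
parabolic subgroup, and let $\nu:P\to Z$ be a homomorphism onto an abelian
$p'$-group. For $\lambda\in\Irr(Z)$ put $R_\lambda=(\lambda\circ\nu)^T$. Let
$D$ be a group of automorphisms of $T$ fixing every $R_\lambda$. Then for any
$H\leq T$, the irreducible constituents of $1_H^T$ meet at least
\[
\frac{|Z:\nu(H\cap P)|}{|P\backslash T/P|}
\]
orbits of $D$ on $\Irr(T)$.
\end{lem}

\begin{proof}
Let $g\in T$. Since any two chambers lie in a common apartment, $P\cap P^g$
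contains the torus $S$ of some Borel subgroup of $P$. As $P=O^{p'}(P)S$, it
follows that $\nu(P\cap P^g)=Z$.

Fix $\mu\in\Irr(Z)$, and suppose that $R_\lambda$ and $R_\mu$ have a common
constituent. By Mackey's formula, $\lambda\circ\nu$ agrees with
$(\mu\circ\nu)^g$ on $P\cap P^g$ for some $g$ in a fixed set of double coset
representatives. By the previous paragraph, $g$ determines $\lambda$. So an
irreducible character of $T$ occurs in $R_\lambda$ for at most
$|P\backslash T/P|$ values of $\lambda$. Characters in the same $D$-orbit occur
in the same $R_\lambda$.

On the other hand, if $\lambda$ is trivial on $\nu(H\cap P)$, then
$(R_\lambda,1_H^T)>0$, again by Mackey's formula. There are $|Z:\nu(H\cap P)|$
such $\lambda$, and the lemma follows.
\end{proof}

\section{Main hypothesis and notation}\label{hypo}

In Propositions \ref{alt}, \ref{bounded}, \ref{subspace} and \ref{field} we
assume the following. The group $A$ is almost simple with socle $T$, and acts
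faithfully and primitively on a set $\Delta$. We fix $\delta\in\Delta$ and put
$H=T_\delta$. The integer $k\geq2$ is such that the irreducible constituents of
$1_H^T$ lie in at most $k$ orbits of $A$ on $\Irr(T)$. We write $\rk(T)$ for
the rank of $T$ on $\Delta$.

This hypothesis is weaker than $\kappa(A)\leq k$, and it is the one that passes
from a group in product action to its component. Our aim is to prove that
\begin{equation}\label{aim}
\begin{gathered}
\log\rk(T)=O(k^3\log k),\\
\text{and either $\log|\Delta|=O(k^3\log k)$ or $(T,\Delta)$ appears in Table
\ref{tab}.}
\end{gathered}
\end{equation}
This is trivial if $T$ is sporadic. Note also that $\rk(T)\leq|\Delta|$.

\section{Almost simple groups with few constituents}

\subsection{Alternating groups}

\begin{prop}\label{alt}
If $T=A_m$, then \eqref{aim} holds.
\end{prop}

\begin{proof}
If $m\leq36k^2$, then $\log|\Delta|\leq m\log m=O(k^2\log k)$. So assume that
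$m>36k^2$. Apply Lemma \ref{growth}, with $X$ consisting of the identity and
the $3$-cycles. We get
\[
|\Delta|\leq m^{3(k-1)}<\Big(\frac{m}{6k}\Big)^{6k}\leq\binom{m}{6k}.
\]
By \cite[Theorem 5.2A]{DM}, a subgroup of $A_m$ of index less than
$\binom{m}{r}$, where $m\geq10$ and $r\leq m/2$, either lies between the
pointwise and setwise stabilizers of a set $\Gamma$ with $|\Gamma|<r$, or has
index $\frac12\binom{m}{m/2}$. Take $r=6k$. As $6k<m/12$, the second
possibility does not occur for $H$.

The complement of $\Gamma$ is the only orbit of $H$ of length greater than
$m/2$. So $A_\delta$, which normalizes $H$, fixes $\Gamma$. By maximality,
$\Delta$ is the set of subsets of size $j=|\Gamma|<6k$, and $\rk(T)=j+1$.
\end{proof}

\subsection{Groups of Lie type over large fields}

We first consider the groups of rank one.

\begin{lem}\label{rankone}
There is an absolute constant $q_0\geq5$ with the following property. Let $L$
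be a rank one group over $\F_q$, with $q\geq q_0$, acting doubly transitively
on $\Sigma$ as above. Let $Y\leq L$ and $1\leq m\leq q^{1/4}$. If
\[
|L_x:Y_xO_p(L_x)|\leq m\quad\text{for all }x\in\Sigma,
\]
then $Y$ contains a Sylow $p$-subgroup of $L$.
\end{lem}

\begin{proof}
We have $L_x=U\rtimes S$, where $U=O_p(L_x)$ is regular on
$\Sigma\setminus\{x\}$ and $S$ is a cyclic two-point stabilizer. Call an
element of $L$ \emph{good} if it fixes exactly two points. An element $s\in S$
is good if and only if $C_U(s)=1$. In that case all the elements of $Us$ are
conjugate to $s$, and so are good.

The only element of $S$ that is not good is the identity, if $L_0$ is
$PSL_2(q)$ or ${}^2B_2(q)$. For ${}^2G_2(q)$ there is also the involution, and
for $PSU_3(q)$ these elements form a subgroup of index $q-1$. So their
proportion in $S$ is always at most $2/(q-1)$. By hypothesis, the proportion of
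elements of $Y_x$ that are not good is at most $2m/(q-1)$. This is at most
$1/4$ when $q_0$ is large.

Let $b$ be the number of orbits of $Y$ on $\Sigma$. Count the pairs $(x,y)$ in
which $y\in Y_x$ is good. We get
\[
\tfrac34\,b\,|Y|=\tfrac34\sum_{x\in\Sigma}|Y_x|\leq2|Y|,
\]
so $b\leq2$. Hence some orbit has length greater than $|U|/2$. As
$|Y_x|\geq|S|/m$ for all $x$, it follows that $|Y|\geq|L_x|/(2m)$. Put
$Y_0=Y\cap L_0$, and let $B_0$ be a Borel subgroup of $L_0$. Then
$|Y_0|\geq|B_0|/(2m)$.

By the known lists of maximal subgroups \cite[Chapter 8]{BHR}, a maximal
subgroup of $L_0$ that is not a Borel subgroup has order $O(|B_0|/\sqrt q)$. So
if $q_0$ is large, either $Y_0=L_0$ and we are done, or we may assume that
$Y_0\leq B_0$ with index at most $2m$.

In the latter case let $U=O_p(B_0)$. Then $U/U'$ is the additive group of a
field $F$ of order $q$ or $q^2$, and $B_0$ acts on it through a subgroup of
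$F^*$ of index at most $3$. Let $E$ be the image of $Y_0\cap U$ in $F$. It has
index at most $2m<q$, so it is non-zero. It is invariant under a subgroup of
$F^*$ of index at most $6m$. For large $q_0$ this subgroup has more than
$|F|^{1/2}$ elements, so it generates $F$ as a ring. Therefore $E=F$, and
$U\leq Y_0$ because $U'$ lies in the Frattini subgroup of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
Take $q_0$ as in Lemma \ref{rankone}. Let $m$ be $|W|$ times the number of
distinct constituents of $1_H^T$, so that $dm\leq q^{1/4}$. Apply Lemma
\ref{series} with $D=1$ to an arbitrary Borel subgroup $B_1$ and the map
$B_1\to B_1/O_p(B_1)$. This gives
\begin{equation}\label{cover}
|B_1:(H\cap B_1)O_p(B_1)|\leq m\quad\text{for every Borel subgroup $B_1$ of
$T$.}
\end{equation}

Choose $B=US$ so that $H\cap U$ is a Sylow $p$-subgroup of $H$, and fix a node
$\alpha$. Let $L$ be the rank one group induced by $P_\alpha$, as in Lemma
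\ref{facts}$(i)$, and let $Y$ be the image of $H\cap P_\alpha$ in $L$. The
point stabilizers in $L$ are the images of the Borel subgroups contained in
$P_\alpha$. So \eqref{cover} gives the hypothesis of Lemma \ref{rankone}, and
$Y$ contains a Sylow $p$-subgroup of $L$. Now $H\cap U$ is a Sylow $p$-subgroup
of $H\cap P_\alpha$, so its image is a Sylow $p$-subgroup of $Y$, and hence of
$L$. Thus $(H\cap U)Q_\alpha=U$.

Let $E$ be the image of $H\cap U$ in $U/U'=\bigoplus_\alpha V_\alpha$. We have
shown that $E$ projects onto every $V_\alpha$. Also $E$ is invariant under
$H\cap B$. By \eqref{cover} and Lemma \ref{facts}$(ii)$, the group $H\cap B$
induces a subgroup of $\prod_\alpha F_\alpha^*$ of index at most $dm<q-1$. This
subgroup meets each direct factor $F_\alpha^*$ non-trivially. So for each
$\alpha$ there is $s\in H\cap B$ such that $s-1$ is invertible on $V_\alpha$
and zero on the other summands. Then $V_\alpha=(s-1)E\leq E$. Hence $E=U/U'$,
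and $U\leq H$.
\end{proof}

We return to the hypothesis of Section \ref{hypo}.

\begin{prop}\label{bounded}
If $T$ is of Lie type with untwisted rank $e\leq160k$, then \eqref{aim} holds.
\end{prop}

\begin{proof}
We have $\log|W|=O(k\log k)$ and $d=O(k)$. By \eqref{sizes}, the character
$1_H^T$ has at most $6dfk$ distinct constituents.

Suppose that $q<q_0$ or $q^{1/4}<6d^2fk|W|$. As $f\leq\log_2q$, we get
$\log q=O(k\log k)$. Then $\log|\Delta|\leq4e^2\log q=O(k^3\log k)$.

Otherwise $H$ contains a Sylow $p$-subgroup of $T$, by Theorem \ref{lie}. So
$R=O_p(H)$ is non-trivial, by Lemma \ref{facts}$(iii)$. The maximal subgroup
$A_\delta$ normalizes $R$, so $A_\delta=N_A(R)$ and $H=N_T(R)$. By Lemma
\ref{facts}$(iii)$ again, $H$ is parabolic, and therefore $\rk(T)\leq|W|$.
\end{proof}

\subsection{Classical groups of large dimension}\label{classical}

It remains to consider a classical group $T$ whose natural module $V$ has
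dimension $n>160k$. The module is defined over $\F_{q^2}$ in the unitary case,
and over $\F_q$ otherwise. An orthogonal group of odd dimension in
characteristic $2$ is regarded as a symplectic group. We consider the following
objects, where $j\leq n/2$.
\begin{enumerate}
\item[(a)] A totally singular $j$-space. In the linear case, a subspace of
dimension or codimension $j$, or a pair $V_1<V_2$ of subspaces of dimensions
$j$ and $n-j$.
\item[(b)] In the linear case, a decomposition $V=V_1\oplus V_2$ with
$\dim V_1=j$.
\item[(c)] A non-degenerate $j$-space.
\item[(d)] A non-singular $1$-space, if $T$ is orthogonal and $q$ is even. Here
$j=1$.
\item[(e)] A quadratic form whose polarization is the given alternating form,
if $T$ is symplectic and $q$ is even. Here we put $j=1$.
\end{enumerate}

\begin{prop}\label{subspace}
The subgroup $H$ is the stabilizer in $T$ of an object of one of the types
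{\rm(a)--(e)}, with $j<40k$. In type {\rm(a)}, the assertion \eqref{aim} holds.
\end{prop}

\begin{proof}
Let $X$ be the set of images in $T$ of those elements $g$ of the corresponding
matrix group for which $g-1$ has rank at most $2$. This set is invariant under
$\Aut(T)$, it generates $T$, and $|X|\leq q^{8n}$. By Lemma \ref{growth},
\begin{equation}\label{degree}
|\Delta|<q^{8nk}.
\end{equation}

Suppose that $H$ is irreducible on $V$ and is not the stabilizer of an object
of type (e). Then the action is not a subspace action, and by Burness
\cite{Bur} the group $A$ has a base of size at most $5$. So
$q^{n^2/4}\leq|T|\leq|\Delta|^5<q^{40nk}$, which contradicts $n>160k$.

We may therefore assume that $H$ is reducible. Consider an $H$-invariant
subspace that is totally singular, non-degenerate, or a non-singular $1$-space,
and has dimension $j\leq n/2$. In the linear case consider any $H$-invariant
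subspace of dimension or codimension $j\leq n/2$. Its orbit under $T$ has
length at least $q^{jn/5}$. Indeed, the length is at least $q^{j(n-j)}/16$ for
a non-degenerate space or a non-singular $1$-space, and at least
$q^{j(n-j)-j(j+1)/2}$ in the other cases. So \eqref{degree} gives $j<40k<n/4$.
In particular $A_\delta$ is not the stabilizer of a pair of subspaces of
dimension $n/2$. By the description of the maximal subgroups in \cite{KL}, it
lies in the class $\mathcal{C}_1$, and $H$ is the stabilizer of an object of
type (a)--(d) \cite[\S4.1]{KL}.

In type (a) the subgroup $H$ is parabolic, so $\rk(T)=|W_J\backslash W/W_J|$
for the corresponding parabolic subgroup $W_J$ of $W$. Here $W$ is a symmetric
group, or has index at most $2$ in a group of all signed permutations, and
$W_J$ contains the pointwise stabilizer of $2j$ coordinates. Counting the
orbits of $W$ on pairs of signed $2j$-tuples, we get
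$\rk(T)\leq2(4j+1)^{2j}$.
\end{proof}

\begin{prop}\label{field}
If $H$ is the stabilizer of an object of type {\rm(b)--(e)}, then
$q=O(k\log k)$ and \eqref{aim} holds.
\end{prop}

\begin{proof}
We will find a parabolic subgroup $P$ and a homomorphism $\nu$ from $P$ onto a
subgroup $Z$ of $\F_q^*$ such that
\begin{equation}\label{choice}
|Z|\geq(q-1)/2,\qquad\nu(H\cap P)=1,\qquad|P\backslash T/P|\leq7.
\end{equation}
Elements of $T$ are represented by matrices $g$. In each case the formula for
$\nu$ does not depend on the choice of $g$.

\emph{Type} (b). Choose non-zero $u_1\in V_1$ and $u_2\in V_2$, and a linear
form $\phi$ with $\phi(u_1)=1$ and $\phi(u_2)=-1$. Put $v=u_1+u_2$, so that
$\phi(v)=0$. Let $P$ be the stabilizer of $\la v\ra$ and $\la\phi\ra$. If
$gv=av$ and $\phi\circ g=b\phi$, put $\nu(g)=a/b$. For $g\in H\cap P$ we have
$gu_1=au_1$, and so $a=\phi(gu_1)=b$.

\emph{Type} (c), \emph{with $T$ unitary or orthogonal.} Let $V_1$ be the
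non-degenerate subspace. Choose a non-singular $u_1\in V_1$, and then
$u_2\in V_1^\perp$ such that $v=u_1+u_2$ is singular. Let $P$ be the stabilizer
of $\la v\ra$. If $gv=av$, put $\nu(g)=a^{q+1}$ in the unitary case and
$\nu(g)=a^2$ in the orthogonal case. For $g\in H\cap P$ we have $gu_1=au_1$,
and so $\nu(g)=1$.

\emph{Type} (c), \emph{with $T$ symplectic.} Choose $u_1,w_1\in V_1$ and
$u_2,w_2\in V_1^\perp$ with $(u_1,w_1)=1$ and $(u_2,w_2)=-1$. Then
$E=\la u_1+u_2,w_1+w_2\ra$ is totally singular. Let $P$ be its stabilizer, and
let $\nu(g)$ be the determinant of $g$ on $E$. An element of $H\cap P$ commutes
with the orthogonal projection $\rho$ onto $V_1$. So it preserves the non-zero
alternating form $(\rho x,\rho y)$ on $E$, and has determinant $1$ there.

\emph{Types} (d) \emph{and} (e). In type (d), the group $H$ fixes a
non-singular vector $u$, and we choose a singular $v$ with $(u,v)\neq0$. In
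type (e), it preserves a quadratic form $Q$, and we choose $v$ with
$Q(v)\neq0$. Let $P$ be the stabilizer of $\la v\ra$, and put $\nu(g)=a^2$ if
$gv=av$. In both types $a=1$ for $g\in H\cap P$.

In every case $Z=\nu(P)$ contains all the squares in $\F_q^*$. The number
$|P\backslash T/P|$ is $7$ for the point--hyperplane flags, $6$ for the totally
singular $2$-spaces, and $3$ for the singular points. This proves
\eqref{choice}.

Let $D=\Inndiag(T)$ in the linear and unitary cases, and let $D=T$ otherwise.
In the first two cases $D=TN_D(P)$, and the formula for $\nu$ defines a
homomorphism on $N_D(P)$. So $D$ always fixes the characters $R_\lambda$ of
Lemma \ref{series}. Moreover $D\unlhd\Aut(T)$ and $|\Aut(T):D|\leq8f$, so the
constituents of $1_H^T$ meet at most $8fk$ orbits of $D$. By Lemma \ref{series}
and \eqref{choice},
\[
(q-1)/14\leq8fk\leq8k\log_2q,
\]
and hence $q=O(k\log k)$.

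Finally we bound the rank. In type (e), the forms in question are the
$Q+(\,\cdot\,,v)^2$ with $v\in V$, and $H$ has $q+1$ orbits on $V$. So
$\rk(T)\leq q+1$. In types (c) and (d), a pair of objects is determined by a
$2j$-tuple of vectors. By Witt's theorem, the orbit of such a tuple under the
isometry group depends only on the linear relations among the vectors and the
values of the forms on them. In type (b) the same holds for $GL(V)$, acting on
$2j$ vectors together with $2j$ linear forms. So there are $q^{O(j^2)}$ orbits
on pairs. The index of $T$ in the corresponding projective group is at most
$\max\{q+1,4\}$. Therefore $\log\rk(T)=O(j^2\log q)=O(k^2\log k)$.
\end{proof}

Propositions \ref{alt}, \ref{bounded}, \ref{subspace} and \ref{field} together
establish \eqref{aim} for every $T$.

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be the socle of $G$, and let $\pi$ be the permutation character of $N$
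on $\Omega$. By Clifford's theorem, the irreducible constituents of $\pi$ lie
in at most $k$ orbits of $G$. We go through the cases of Lemma \ref{ons}.

In case $(1)$, $\pi$ is the regular character of an abelian group. So the
permutation character of $G$ is multiplicity-free, and $\rk(G)=k$.

In the other cases $N=T^t$. Define the \emph{weight} of
$\theta_1\times\dots\times\theta_t\in\Irr(N)$ to be the number of non-trivial
$\theta_i$. It is constant on the orbits of $G$.

Consider case $(2)$. If $N_\omega=1$, regard all the factors as one set of size
$s=t$. Identify the factors in each set with $T$ in such a way that $N_\omega$
lies in the product of the standard diagonal subgroups. We can choose
$u=(t/s)\lfloor s/2\rfloor\geq t/3$ disjoint pairs of factors, each pair lying
in a single set. Let $1\neq\theta\in\Irr(T)$. Put $\theta\times\bar\theta$ on
$i$ of these pairs, and the trivial character on all the other factors. The
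resulting character has a non-zero vector fixed by $N_\omega$, so it is a
constituent of $\pi$, and it has weight $2i$. Letting $i$ run from $0$ to $u$,
we get $u<k$, and so $t<3k$.

For $i=1$, the $G$-orbit of this character determines the unordered pair of
$\Aut(T)$-orbits of $\theta$ and $\bar\theta$. So $\Aut(T)$ has at most $2k$
orbits on $\Irr(T)$. By Lemma \ref{autorbits},
$\log|\Omega|\leq t\log|T|=O(k^2\log k)$. Thus $(ii)$ holds, and
$\rk(G)\leq|\Omega|$.

In case $(3)$, let $A$ be the almost simple group induced on $\Delta$, and let
$H$ be a point stabilizer in $T$. Then $\pi=1_H^T\times\dots\times1_H^T$. It
has constituents of each of the weights $0,1,\dots,t$, so $t<k$. The $G$-orbits
of constituents of weight $1$ correspond bijectively to the $A$-orbits of
non-trivial constituents of $1_H^T$. So the hypothesis of Section \ref{hypo} is
satisfied. By \eqref{aim},
\[
\log\rk(G)\leq\log\rk(N)=t\log\rk(T)=O(k^4\log k),
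\]
and either $\log|\Omega|=t\log|\Delta|=O(k^4\log k)$ or $(iii)$ holds.
\end{proof}

The examples for Theorem \ref{counter} are coset actions of the sharply
$2$-transitive groups of Dickson near-fields \cite{Zas}. We give the
construction in full.

\begin{proof}[Proof of Theorem \ref{counter}]
Put $n=\ell-1$. By Dirichlet's theorem there is a prime $p\equiv1\pmod n$ which
is a primitive root modulo $\ell$. Let $F=\F_{p^n}$ and let $\gamma$ generate
$F^*$. Define additive permutations of $F$ by
\[
a(x)=\gamma^nx,\qquad b(x)=\gamma x^p,
\]
and let $L=\la a,b\ra$. Then $a$ has order $(p^n-1)/n$, and $bab^{-1}=a^p$.

We have $b^i(1)=\gamma^{1+p+\dots+p^{i-1}}$, and the exponent is congruent to
$i$ modulo $n$. So $L$ is transitive on $F^*$. Also $b^n=a^c$, where
$nc=(p^n-1)/(p-1)$. Hence $|L|\leq p^n-1$, and $L$ is regular on $F^*$.

The prime $\ell$ divides $p^n-1$, but it divides neither $p-1$ nor $n$. So
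$\ell$ divides both $c$ and the order of $a$. It follows that
$L/\la a^\ell\ra\cong AGL_1(\ell)$. Put $H=\la a^\ell,b\ra$. Then $|L:H|=\ell$,
and $L$ is doubly transitive on the cosets of $H$.

Let $G=F\rtimes L$. This is a solvable Frobenius group. Since $L$ is regular on
$F^*$, it is regular on the non-trivial characters of $F$. So $G$ has exactly
one irreducible character $\psi$ that is non-trivial on $F$, and $\psi_L$ is
the regular character of $L$. Thus
\[
(1_H^G,\psi)=(\psi_H,1_H)=|L:H|=\ell.
\]
The constituents of $1_H^G$ that are trivial on $F$ sum to $1_{FH}^G$. By
double transitivity this is $1+\chi$, with $\chi$ irreducible. Therefore
$1_H^G=1+\chi+\ell\psi$. The action on the cosets of $H$ is faithful because
$\psi$ is faithful, and its rank is $\ell^2+2$.
\end{proof}

\end{document}
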